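\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aff}{Aff}
\numberwithin{equation}{section}

\title{Hilbert's fourth problem for non-symmetric metrics and areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
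We describe the continuous $k$-dimensional areas on an open convex subset of $\R^n$ for which pieces of $k$-planes are area minimizing. No symmetry is assumed. For $k=1$ this is Hilbert's fourth problem for non-symmetric metrics, and for $k\ge2$ it is Busemann's extension of that problem. Up to boundary terms, every such area is a limit of finite sums of projective images of translation invariant areas. The proof uses Knoerr's observation that affine smooth valuations can be differentiated at scale zero. The resulting translation invariant objects turn out to be the initial data of an ultrahyperbolic equation, to which Holmgren's uniqueness theorem applies.
\end{abstract}

\tableofcontents

\section{Introduction}

Hilbert's fourth problem asks for a construction of all geometries in which straight segments are shortest paths. Let $\Omega\subset\R^n$ be open and convex, $n\ge2$. We call a continuous function $d:\Omega\times\Omega\to[0,\infty)$ a \emph{projective metric} if
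\[
d(x,z)\le d(x,y)+d(y,z),\qquad\text{with equality whenever } y\in[x,z].
\]
Hamel \cite{Hamel} reduced the smooth case to a linear system of differential equations. Busemann obtained many examples by measuring the set of hyperplanes that meet a segment, and for symmetric metrics his construction is essentially the general one.

\begin{theorem}[\cite{Pogorelov,Szabo}]\label{thm:Pogorelov}
On compact convex subsets of $\Omega$, every symmetric projective metric is a uniform limit of projective Finsler metrics of the form
\[
F(x,v)=\int_{S^{n-1}}|u\cdot v|\,m(u,u\cdot x)\,du,
\]
where $m$ is a smooth function that may change sign.
\end{theorem}

In the plane, $m$ can be replaced by a positive measure and no limit is needed; see also \cite{Alexander,Ambartzumian}. Two parts of the problem lie outside the reach of this formula.

The first is the non-symmetric case, which contains the non-symmetric norms and the Funk metrics; see the surveys \cite{Busemann76,Papadopoulos}. \'Alvarez Paiva \cite{AP} showed that a projective Finsler metric on the whole projective space is the sum of a symmetric one and an exact $1$-form. On convex domains this fails, and we know of no earlier construction that produces all solutions.

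The second is the problem, going back to Busemann \cite{Busemann61}, of finding the $k$-dimensional areas that are minimized by $k$-planes. Areas given by Crofton formulas were studied by Gelfand and Smirnov \cite{GS} and by \'Alvarez Paiva and Fernandes \cite{APF}, who treated the smooth symmetric case $k=n-1$. For $2\le k\le n-2$, Crofton formulas cannot give all solutions, even after taking limits, since the range of the cosine transform is not dense \cite{AB}.

In this article we treat both questions at once. Fix $1\le k\le n-1$. An \emph{area} on $\Omega$ is a real valued function $A$ on the oriented $k$-dimensional convex polytopes in $\Omega$ that is additive under dissections, and whose value on a simplex depends continuously on the vertices. Here degenerate simplices have area $0$. We call $A$ \emph{Desarguesian} if
\begin{equation}\label{eq:min}
A(P)\le A(P_1)+\dots+A(P_m)\qquad\text{whenever}\qquad \partial P=\partial P_1+\dots+\partial P_m .
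\end{equation}
Projective metrics are precisely the nonnegative Desarguesian areas with $k=1$.

There are two obvious families of areas to start from. An area is \emph{exact} if $A(P)$ is a linear function of the chain $\partial P$; exact areas satisfy \eqref{eq:min} with equality. A \emph{Minkowski area} is a smooth translation invariant area read in another projective chart. Explicitly, let $\ell$ be an affine function that is positive on the set under consideration, let $\ell(o)\neq0$, and put $p(x)=(x-o)/\ell(x)$. For a function $\varphi$ on the nonzero simple $k$-vectors that is smooth and positively $1$-homogeneous, the associated Minkowski area is
\begin{equation}\label{eq:Mink}
[x_0,\dots,x_k]\longmapsto\frac1{k!}\,\varphi\Big(\big(p(x_1)-p(x_0)\big)\wedge\dots\wedge\big(p(x_k)-p(x_0)\big)\Big).
\end{equation}
We impose no condition of sign, parity or convexity on $\varphi$. Our main result says that these two families generate everything. We write $U\Subset\Omega$ if $U$ is open, convex, and has compact closure in $\Omega$. A Minkowski area on $U$ is required to have $\ell>0$ on $\overline U$.

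\begin{maintheorem}\label{thm:A}
An area $A$ on $\Omega$ is Desarguesian if and only if for all $U\Subset\Omega$ and $\epsilon>0$ there are a finite sum $M$ of Minkowski areas and an exact area $C$ on $U$ such that $M$ is Desarguesian on $U$ and
\[
|A(\sigma)-M(\sigma)-C(\sigma)|\le\epsilon\qquad\text{for all simplices }\sigma\subset U.
\]
If $A\ge0$, one can take $C=0$ and $M\geq 0$. Moreover, every finite sum of Minkowski areas on $U$ becomes Desarguesian after adding a large multiple of the Euclidean area.
\end{maintheorem}

The core of Theorem~\ref{thm:A} is the following statement about smooth integrands. A smooth density is \emph{extremal} if $k$-planes solve its Euler--Lagrange equation, see Section~\ref{sec:areas}.

\begin{maintheorem}\label{thm:B}
A smooth density on $\Omega$ is extremal if and only if, on every convex body $K\subset\Omega$, it is a limit in the $C^\infty$-topology of finite sums of densities of Minkowski areas with $\ell>0$ on $K$.
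\end{maintheorem}

As in Theorem~\ref{thm:Pogorelov}, the description consists of an explicit linear family and an inequality. For $k=1$ and $k=n-1$, the inequality amounts to convexity of the density at each point (Proposition~\ref{prop:convex}). For the other values of $k$ we do not give a pointwise test. For metrics, the result reads as follows.

\begin{maincorollary}\label{cor:C}
A continuous function $d:\Omega\times\Omega\to[0,\infty)$ is a projective metric if and only if on every $U\Subset\Omega$ it is a uniform limit of finite sums
\[
\sum_j\varphi_j\big(p_j(y)-p_j(x)\big)
\]
as in \eqref{eq:Mink} for which $v\mapsto\sum_j\varphi_j(dp_j(x)v)$ is nonnegative and convex for all $x\in U$.
\end{maincorollary}

We now outline the proof. It follows the plan of Knoerr's proof of the spherical Hadwiger theorem \cite{Knoerr}, which in turn builds on Alesker's filtration of valuations \cite{Alesker}. Knoerr smooths a valuation $\mu$ by convolution over a group of projective maps. He then uses the Canonical Simplex Decomposition to show that $t\mapsto\mu(x+tP)$ is smooth up to $t=0$, and studies $\mu$ through the leading Taylor coefficients, which are translation invariant.

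We carry this over to areas in Section~\ref{sec:smooth}. Smoothing by convolution was already used for metrics by Pogorelov \cite{Pogorelov}. For $k\ge2$, however, a smoothed area need not have a density, because it may contain boundary terms of order lower than $t^k$. Differentiability at $t=0$ allows us to split off these terms as an exact area.

In \cite{Knoerr}, rotation invariance determines the leading coefficients. We have no invariance, and a different mechanism is needed to recover an area from its translation invariant limits. We vary the scale $t$, the base point $x$ and the hyperplane at infinity $\xi$ at the same time. The Euler--Lagrange equation then becomes the scalar equation
\[
t\,u_{tt}+(k+1)\,u_t=\sum_i\partial_{x_i}\partial_{\xi_i}u,
\]
whose data at $t=0$ are Minkowski densities. The relevant domain of dependence is a cone over $K\times K^\circ$, where $K^\circ$ is the polar body, and Theorem~\ref{thm:B} follows from Holmgren's theorem by duality. Ultrahyperbolic equations entered line geometry with John \cite{John}, and deducing approximation theorems from unique continuation is a classical device.

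\section{Preliminaries}

\subsection{Polytopes and chains}\label{sec:chains}

A \emph{polyhedral $q$-chain} is a real linear combination of oriented convex $q$-polytopes, modulo dissection and the rule that reversing the orientation changes the sign \cite{Whitney}. The cone over a chain $z$ with apex $o$ is written $o*z$. If $z$ is a cycle of dimension at least one, then $\partial(o*z)=z$.

A \emph{formal simplex} is an ordered tuple of points, and formal chains are linear combinations of such tuples, with the usual boundary operator. Every formal chain determines a polyhedral chain, to which degenerate simplices contribute zero. We write $[x;v_1,\dots,v_k]$ for the formal simplex with vertices $x,\ x+v_1,\ \dots,\ x+v_1+\dots+v_k$. It is parametrized by $s\mapsto x+\sum s_iv_i$ on
\[
\Delta_k=\{s\in\R^k:1\ge s_1\ge\dots\ge s_k\ge0\}.
\]

We use two standard dissections. The first is the Canonical Simplex Decomposition \cite[Section 1.2.6]{Hadwiger}: with $\mathbf 1=(1,\dots,1)$ and $0<t<1$,
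\begin{equation}\label{eq:canonical}
\Delta_j=\bigcup_{i=0}^{j}\big((1-t)\Delta_{j-i}+t\mathbf 1\big)\times t\Delta_i .
\end{equation}
The second is Freudenthal's subdivision \cite{Freudenthal} by the hyperplanes $s_i\in N^{-1}\Z$ and $s_i-s_j\in N^{-1}\Z$. It defines a chain map $\sd_N$ on formal chains that preserves the underlying polyhedral chain, and it has the form
\begin{equation}\label{eq:sd}
\sd_N[x;v_1,\dots,v_k]=\sum_{\pi\in S_k}\sgn(\pi)\sum_{z\in Z_\pi}\big[z;\tfrac1Nv_{\pi(1)},\dots,\tfrac1Nv_{\pi(k)}\big].
\end{equation}
Here $Z_\pi$ corresponds to a subset of $N^{-1}\Z^k\cap\Delta_k$ that omits only $O(N^{k-1})$ points.

\subsection{Areas and densities}\label{sec:areas}

Let $\overline P$ denote $P$ with the opposite orientation. The even and odd parts of an area are $A^\pm(P)=\frac12(A(P)\pm A(\overline P))$. An odd area extends to a linear functional on polyhedral $k$-chains. It is exact if and only if it vanishes on cycles. Since $\Omega$ is convex, it suffices to test this on boundaries of $(k+1)$-simplices.

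\begin{lemma}\label{lem:cycle}
Let $A$ be Desarguesian. Then $A^+\ge0$. If $P_1+\dots+P_m$ is a cycle, then
\[
\Big|\sum_iA^-(P_i)\Big|\le\sum_iA^+(P_i).
\]
\end{lemma}

\begin{proof}
Compare any polytope $P$ with $P+P_1+\dots+P_m$ in \eqref{eq:min}. This gives $\sum A(P_i)\ge0$. In the same way $\sum A(\overline{P_i})\ge0$, and the inequality follows. The cycle $P+\overline P$ yields $A^+\ge0$.
\end{proof}

A \emph{density} is a function $\Phi(x,a)$ of a point $x\in\Omega$ and a nonzero simple $k$-vector $a$ that is positively $1$-homogeneous in $a$. We identify it with its restriction to $\Omega\times\Gr$, where $\Gr$ is the compact manifold of unit simple $k$-vectors. Smoothness and $C^r$-norms refer to this restriction. We also write $\Phi(x,v)=\Phi(x,v_1\wedge\dots\wedge v_k)$ for a frame $v$.

A smooth density defines the area $\int\Phi:P\mapsto\int_P\Phi$. We call $\Phi$ Desarguesian if $\int\Phi$ is. We call $\Phi$ \emph{extremal} if
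\begin{equation}\label{eq:EL}
\sum_{a=1}^k(v_a\cdot\partial_x)(y\cdot\partial_{v_a})\Phi=(y\cdot\partial_x)\Phi\qquad\text{for all }y\in\R^n.
\end{equation}
This is the Euler--Lagrange equation of $f\mapsto\int\Phi(f,\partial_1f,\dots,\partial_kf)$, evaluated on injective affine maps $f:\R^k\to\R^n$.

\begin{lemma}\label{lem:EL}
Smooth Desarguesian densities are extremal.
\end{lemma}

\begin{proof}
By \eqref{eq:min}, the first variation at an affine map vanishes in the direction of every piecewise affine map with small compact support. By approximation the same holds for smooth directions. Integration by parts gives \eqref{eq:EL}.
\end{proof}

\subsection{Minkowski densities}

The area \eqref{eq:Mink} has the density
\[
p^*\varphi(x,v)=\varphi\big(dp(x)v_1\wedge\dots\wedge dp(x)v_k\big),
\]
which we call a \emph{Minkowski density}. The Euclidean density $|a|$ is an example. A translation invariant density satisfies \eqref{eq:EL} trivially. Projective maps send planes to planes, and stationarity does not depend on the parametrization. Hence all Minkowski densities are extremal.

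For $\xi\in\R^n$ we put
\[
p_\xi(z)=\frac{z}{1-\xi\cdot z}.
\]
Let $K$ be a convex body with $0\in\Int K$, let $K^\circ$ be its polar, and let $0<s\le1$. Then
\begin{equation}\label{eq:chart}
p_\xi(K)\subset s^{-1}K\qquad\text{for }\xi\in(1-s)K^\circ,
\end{equation}
because $1-\xi\cdot z\ge s$ on $K$.

\section{Affine smooth areas}\label{sec:smooth}

\subsection{Differentiability in the scaling parameter}

In analogy with \cite{Knoerr}, we call an area $A$ \emph{affine smooth} if, for every $k$-dimensional polytope $P\subset\R^k$, the function $L\mapsto A(LP)$ is smooth on the set of injective affine maps $L:\R^k\to\R^n$ with $LP\subset\Omega$.

Let $\rho\ge0$ be a smooth function on $\Aff(n)$, supported near the identity and of integral one for a right Haar measure. On a slightly smaller convex domain, put
\begin{equation}\label{eq:conv}
A_\rho(P)=\int\rho(g)A(gP)\,dg .
\end{equation}
Since $A_\rho(hP)=\int\rho(gh^{-1})A(gP)\,dg$, the area $A_\rho$ is affine smooth. As the support of $\rho$ shrinks, $A_\rho\to A$ uniformly on the simplices in any compact convex set. The operation preserves the classes of Desarguesian, nonnegative and exact areas.

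The following is the version of \cite[Theorem 3.1]{Knoerr} that we need. The argument is Knoerr's; it becomes shorter here because no lower dimensional terms occur.

\begin{theorem}\label{thm:scaling}
Let $A$ be affine smooth and let $P\subset\R^k$ be a $k$-dimensional polytope. Then $(t,L)\mapsto A(L(tP))$ is smooth on $\{t\ge0,\ L(tP)\subset\Omega\}$, where the value at $t=0$ is zero.
\end{theorem}

\begin{proof}
For a full dimensional polytope $Q\subset\R^{k-j}$, let $G_{j,Q}(t,L)=A(L(Q\times t\Delta_j))$. We show by induction on $j$ that these functions are smooth for $t\geq0$. For $j=0$, or for $t>0$, this is the hypothesis.

Let $j\ge1$ and consider a point $(0,L_0)$. After composing with a contraction of the factor $\R^j$, we may assume that $L_0(Q\times\Delta_j)\subset\Omega$. The term $i=j$ of \eqref{eq:canonical} is $t\Delta_j$. Hence, near $(0,L_0)$,
\[
G_{j,Q}(t,L)=A(L(Q\times\Delta_j))-\sum_{i<j}G_{i,\,Q\times\Delta_{j-i}}(t,L\circ T_{i,t}),
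\]
where $T_{i,t}(z',z'',z''')=(z',(1-t)z''+t\mathbf 1,z''')$. The maps $T_{i,t}$ are invertible and depend smoothly on $t<1$. So the right hand side is smooth by induction.

The case $j=k$ proves the claim for $\Delta_k$. The general case follows by triangulating $P$.
\end{proof}

\begin{corollary}\label{cor:positive}
A nonnegative affine smooth area is given by a smooth density.
\end{corollary}

\begin{proof}
Let $P$ be a polytope of full dimension in an oriented linear $k$-plane $E$. By Theorem~\ref{thm:scaling}, $f(t,x)=A(x+tP)$ is smooth.

Suppose that the first Taylor coefficient of $f$ at $t=0$ that is not identically zero has order $j<k$. As $f\ge0$, we then have $f(t,x)\ge ct^j$ with $c>0$, for small $t$ and all $x$ near some point $x_0$. A small $k$-cube through $x_0$ parallel to $E$ contains at least $c't^{-k}$ disjoint translates of $tP$. Its area is therefore at least $cc't^{j-k}$ for all small $t$, which is impossible.

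Thus $D_x(P)=\lim_{t\to0}t^{-k}A(x+tP)$ exists locally uniformly in $x$. It is additive and nonnegative in $P$. It is also translation invariant, since $x+t(P+y)=(x+ty)+tP$. By the elementary uniqueness of volume, $D_x(P)=\Phi(x,E)\vol_k(P)$. Theorem~\ref{thm:scaling} shows that $\Phi$ is smooth. Finally, apply $A$ to the Freudenthal subdivision of a simplex and let $N\to\infty$. The resulting Riemann sums show that $A=\int\Phi$.
\end{proof}

\subsection{Removing the boundary terms}

Corollary~\ref{cor:positive} fails without a sign condition. For instance, if $k=2$, we may integrate an arbitrary odd one-dimensional density over $\partial P$. The next result shows that such exact terms are the only obstruction for Desarguesian areas.

\begin{proposition}\label{prop:boundary}
Let $A$ be affine smooth and Desarguesian. Then there is a locally bounded Borel density $\Phi$ such that $A-\int\Phi$ is odd and vanishes on cycles.
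\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cycle} and Corollary~\ref{cor:positive}, $A^+$ has a smooth density. It remains to treat $A^-$.

\emph{Step 1: coordinate boxes.} Consider the $k$-dimensional boxes parallel to a fixed coordinate $k$-plane. On these, $A^-$ is additive and depends smoothly on the endpoints of the $k$ sides and on the remaining coordinates. It is therefore the integral of its mixed derivative with respect to the $k$ upper endpoints. This derivative is independent of the lower endpoints and is a smooth function on $\Omega$. Hence there is a smooth $k$-form $\omega$ such that
\[
B=A^--\int\omega
\]
vanishes on all coordinate boxes. By Lemma~\ref{lem:cycle}, for cycles in a fixed compact subset of $\Omega$,
\begin{equation}\label{eq:mass}
|B(P_1+\dots+P_m)|\le c\sum_i\vol_k(P_i).
\end{equation}

\emph{Step 2: closing up a simplex.} Write $x^i$ for the $i$-th coordinate of $x$. For a formal $q$-simplex, define the polyhedral chain
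\[
\Box(x_0,\dots,x_q)=\sum_{0=m_0\le\dots\le m_n=q}\ \prod_{i=1}^n\,(x^i_{m_{i-1}},\dots,x^i_{m_i}).
\]
Each factor is read as a polyhedral chain in $\R$, so it is a point, an oriented interval or zero. The map $\Box$ is the iterated Alexander--Whitney map followed by the product of chains. It is therefore a chain map. It is the identity on points, and its values are combinations of coordinate boxes.

For a formal simplex $\sigma$ with first vertex $x_0$, define polyhedral chains recursively by
\[
Z\sigma=\sigma-\Box\sigma-H\partial\sigma,\qquad H\sigma=x_0*Z\sigma,
\]
starting with $Z=H=0$ on points, and extend linearly. By induction, $Z\sigma$ is a cycle and $\partial H\sigma=Z\sigma$. The map $Z$ commutes with translations and positive dilations. Moreover, $Z\sigma$ is a fixed signed sum of simplices whose vertices depend linearly on those of $\sigma$ and lie in the smallest coordinate box containing $\sigma$.

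Let $\sigma$ be a formal $k$-simplex in $\R^n$. By Theorem~\ref{thm:scaling}, the function $(t,x)\mapsto B(x+tZ\sigma)$ is smooth up to $t=0$. By \eqref{eq:mass}, it is $O(t^k)$. Therefore
\[
\phi_x(\sigma)=\lim_{t\to0}t^{-k}B(x+tZ\sigma)
\]
exists locally uniformly in $x$ and is continuous in $x$. As in the proof of Corollary~\ref{cor:positive}, it is invariant under translations of $\sigma$. It is a Borel function of $(x,\sigma)$, and $|\phi_x(\sigma)|\le c(\diam\sigma)^k$ locally uniformly in $x$.

\emph{Step 3: the density.} Let $\tau$ be a formal $(k+1)$-simplex contained in a $k$-plane. Then $\partial\tau$ is zero as a polyhedral chain, so $Z\partial\tau=-\Box\partial\tau$. Step~1 gives $\phi_x(\partial\tau)=0$. Thus, for each linear $k$-plane $E$, the function $(v_1,\dots,v_k)\mapsto\phi_x[0;v_1,\dots,v_k]$ is a $k$-cocycle of the additive group $E$.

Its antisymmetrization
\[
b_x(v)=\sum_{\pi\in S_k}\sgn(\pi)\,\phi_x[0;v_{\pi(1)},\dots,v_{\pi(k)}]
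\]
is the value of this cocycle on the Pontryagin product of the classes $v_i\in H_1(E)=E$; see \cite[Chapter V]{Brown}. It is hence additive in each $v_i\in E$. Being locally bounded and alternating, it is a multiple of the determinant on $E$. Consequently $b_x(v)=\Psi(x,v)$ for an odd, locally bounded Borel density $\Psi$.

\emph{Step 4: Riemann sums.} For a formal $k$-simplex $\sigma=[x;v]$ in $\Omega$, formula \eqref{eq:sd} and Step~2 give
\[
\lim_{N\to\infty}B(Z\sd_N\sigma)=\int_{\Delta_k}b_{x+\sum s_iv_i}(v)\,ds=\int_\sigma\Psi .
\]
Now let $\tau$ be any $(k+1)$-simplex in $\Omega$. Since $\sd_N\partial\tau$ is a formal cycle, we have $Z\sd_N\partial\tau=\partial\tau-\Box\sd_N\partial\tau$. So $B(Z\sd_N\partial\tau)=B(\partial\tau)$ for all large $N$, and we conclude that $B(\partial\tau)=\int_{\partial\tau}\Psi$. The sum of $\Psi$, $\omega$ and the density of $A^+$ is the required $\Phi$.
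\end{proof}

\begin{corollary}\label{cor:smoothing}
Let $A$ be Desarguesian, $K\subset\Omega$ a convex body, and $\epsilon>0$. On a convex neighborhood of $K$ there are a smooth Desarguesian density $\Phi$ and an exact area $C$ such that $|A-\int\Phi-C|\le\epsilon$ on all simplices in $K$. If $A\ge0$, one can take $C=0$ and $\Phi\ge0$.
\end{corollary}

\begin{proof}
If $A\ge0$, apply Corollary~\ref{cor:positive} to $A_\rho$. In general, let $\Phi_0$ be the density that Proposition~\ref{prop:boundary} provides for $A_\rho$, and apply \eqref{eq:conv} a second time. This replaces $\Phi_0$ by
\[
\Phi(x,a)=\int\rho(g)\Phi_0(gx,g_*a)\,dg .
\]
The function $\Phi$ is smooth, because $\Aff(n)$ acts transitively on the pairs $(x,a)$. The area $C=(A_\rho)_\rho-\int\Phi$ is odd and vanishes on cycles, so it is exact. Subtracting an exact area does not affect \eqref{eq:min}, so $\Phi$ is Desarguesian.
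\end{proof}

\section{Desarguesian areas}

\subsection{An ultrahyperbolic equation}

Put $\mathcal L=\sum_{i=1}^n\partial_{x_i}\partial_{\xi_i}$. For a smooth density $\Phi$, consider the family of densities in the variables $(z,v)$ given by
\begin{equation}\label{eq:family}
\Phi_{t,x,\xi}(z,v)=\Phi\big(x+tp_\xi(z),\,dp_\xi(z)v\big).
\end{equation}
For $t>0$, this is $t^{-k}$ times the pullback of $\Phi$ under the projective map $x+tp_\xi$. The family is smooth up to $t=0$, and
\begin{equation}\label{eq:ends}
\Phi_{0,x,\xi}=p_\xi^*\big(\Phi(x,\cdot)\big),\qquad\Phi_{1,0,0}=\Phi .
\end{equation}
In particular, $\Phi_{0,x,\xi}$ is a Minkowski density.

\begin{lemma}\label{lem:PDE}
If $\Phi$ is extremal, then $(t\partial_t^2+(k+1)\partial_t)\Phi_{t,x,\xi}=\mathcal L\Phi_{t,x,\xi}$.
\end{lemma}

\begin{proof}
Fix $(z,v)$ and write $p=p_\xi(z)$ and $w_a=dp_\xi(z)v_a$. We have $\partial_{\xi_i}p=p^ip$. Differentiating this identity in $z$ gives $\partial_{\xi_i}w_a=p^iw_a+w_a^ip$. By homogeneity, $\sum_a(w_a\cdot\partial_{v_a})\Phi=k\Phi$. Here and below, $\Phi$ and its derivatives are evaluated at $(x+tp,w)$. Therefore
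\[
\partial_{\xi_i}\Phi_{t,x,\xi}=tp^i(p\cdot\partial_x)\Phi+kp^i\Phi+\sum_aw_a^i(p\cdot\partial_{v_a})\Phi .
\]
Since $p$ and $w$ do not depend on $x$, we obtain
\[
\mathcal L\Phi_{t,x,\xi}=t(p\cdot\partial_x)^2\Phi+k(p\cdot\partial_x)\Phi+\sum_a(w_a\cdot\partial_x)(p\cdot\partial_{v_a})\Phi .
\]
By \eqref{eq:EL}, the last sum equals $(p\cdot\partial_x)\Phi$. It remains to note that $\partial_t^j\Phi_{t,x,\xi}=(p\cdot\partial_x)^j\Phi$.
\end{proof}

We use the following global form of Holmgren's theorem.

\begin{theorem}[{\cite[Theorem 8.6.8]{Hormander}}]\label{thm:Holmgren}
Let $X_1\subset X_2$ be open convex sets and let $P(D)$ be a differential operator with constant coefficients. Assume that every characteristic hyperplane that meets $X_2$ also meets $X_1$. Then every distribution solution of $P(D)W=0$ on $X_2$ that vanishes on $X_1$ vanishes on $X_2$.
\end{theorem}

\begin{proposition}\label{prop:unique}
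Let $K$ be a convex body with $0\in\Int K$. Let $u(t,x,\xi)$ be smooth, up to $t=0$, on the set
\[
\mathcal D=\big\{0\le t<1,\ \ x\in(1-\sqrt t)\Int K,\ \ \xi\in(1-\sqrt t)\Int K^\circ\big\}.
\]
If $tu_{tt}+(k+1)u_t=\mathcal Lu$ and $u|_{t=0}=0$, then $u=0$.
\end{proposition}

\begin{proof}
We first pass to an equation with constant coefficients, by the classical reduction for the Euler--Poisson--Darboux equation. With $\theta=t\partial_t$, our equation reads $\theta(\theta+k)u=t\mathcal Lu$. Put
\[
\tilde u=\partial_t^k(t^ku)=(\theta+1)\cdots(\theta+k)u .
\]
Apply $\theta(\theta+1)\cdots(\theta+k-1)$ to the equation and use $\theta t=t(\theta+1)$. This gives $\theta^2\tilde u=t\mathcal L\tilde u$. Thus $V(r,x,\xi)=\tilde u(r^2,x,\xi)$ satisfies $V_{rr}+V_r/r=4\mathcal LV$, and $V|_{r=0}=0$.

Suppressing $x$ and $\xi$, define
\[
W(s)=s\int_0^{\pi/2}V(s\sin\gamma)\sin\gamma\,d\gamma=\int_0^s\frac{rV(r)}{\sqrt{s^2-r^2}}\,dr .
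\]
Differentiating the first expression, we find
\[
W_{ss}-4\mathcal LW=-\int_0^{\pi/2}\frac{d}{d\gamma}\big(V_r(s\sin\gamma)\sin\gamma\cos\gamma\big)\,d\gamma=0 .
\]
Moreover, $W=W_s=0$ at $s=0$. Extending $W$ by zero for $s<0$, we therefore get a distribution solution of $W_{ss}=4\mathcal LW$ on the open convex cone
\[
X_2=\{(1-\lambda,\lambda x,\lambda\xi):\lambda>0,\ x\in\Int K,\ \xi\in\Int K^\circ\}.
\]
It vanishes on $X_1=X_2\cap\{s<0\}$, which is the part where $\lambda>1$.

We check the hypothesis of Theorem~\ref{thm:Holmgren}. A characteristic hyperplane has the form $\{f=c\}$, where $f=\tau s+\alpha\cdot x+\beta\cdot\xi$ is nonzero and $\tau^2=4\alpha\cdot\beta$. Suppose that it misses $X_1$. After a change of sign, $f>c$ on $X_1$. At the point of $X_2$ with parameters $(\lambda,x,\xi)$,
\[
f=\tau+\lambda(-\tau+\alpha\cdot x+\beta\cdot\xi).
\]
The infimum of the bracket is $m=-\tau-h_K(-\alpha)-h_{K^\circ}(-\beta)$, where $h$ denotes the support function. Since $f$ is bounded below on $X_1$, we have $m\ge0$. On the other hand, $\alpha\cdot\beta\le h_K(-\alpha)h_{K^\circ}(-\beta)$, and so
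\[
h_K(-\alpha)+h_{K^\circ}(-\beta)\ge2\sqrt{\alpha\cdot\beta}=|\tau| .
\]
Hence $m=0$. It follows that $\inf_{X_2}f=\tau=\inf_{X_1}f\ge c$. As $X_2$ is open, $f>c$ on $X_2$, so the hyperplane misses $X_2$.

Thus $W=0$. The Abel transform is injective, so $V=0$ and $\partial_t^k(t^ku)=0$. For fixed $(x,\xi)$, the function $t^ku$ is then a polynomial of degree less than $k$ that is $O(t^k)$. Therefore $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Minkowski densities are extremal, and \eqref{eq:EL} passes to $C^2$-limits. This proves one direction.

Conversely, let $\Phi$ be extremal. We may assume that $0\in\Int K$. Fix $r\geq0$. Let $\mu$ be a continuous linear functional on $C^r(K\times\Gr)$ that annihilates $p_\xi^*\varphi$ for all $\xi\in\Int K^\circ$ and all smooth $\varphi$. By the Hahn--Banach theorem, it suffices to show that $\mu(\Phi)=0$.

Let $(s^2,x,\xi)\in\mathcal D$ with $s>0$. By \eqref{eq:chart},
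\[
x+s^2p_\xi(K)\subset(1-s)K+sK=K\subset\Omega .
\]
The inclusion in $K$ is clear for $s=0$. Hence $u(t,x,\xi)=\mu(\Phi_{t,x,\xi})$ is defined and smooth on $\mathcal D$. It solves the equation of Proposition~\ref{prop:unique} by Lemma~\ref{lem:PDE}, and it vanishes at $t=0$ by \eqref{eq:ends}. So $u=0$, and
\[
\mu(\Phi)=\lim_{t\to1}u(t,0,0)=0 .\qedhere
\]
\end{proof}

\subsection{Calibrations}

To return from extremal to Desarguesian densities, we calibrate families of parallel planes. This is a variant of Hilbert's invariant integral.

Let $\Phi$ be extremal and $e\in\Gr$. Choose orthonormal coordinates $(x',y)\in\R^k\times\R^{n-k}$ in which $e=e_1\wedge\dots\wedge e_k$. Let $I^j$ denote the space of differential forms all of whose monomials contain at least $j$ factors $dy_l$. Define
\[
\omega_e=\Phi(x,e)\,dx'+\sum_{a,l}\Phi_{a,l}(x)\;dx'_1\wedge\dots\wedge dy_l\wedge\dots\wedge dx'_k .
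\]
Here $dy_l$ stands in position $a$, and $\Phi_{a,l}$ is the derivative of $\Phi$ at the frame $(e_1,\dots,e_k)$ with respect to the $y_l$-component of $v_a$. Thus $\omega_e(x)$ agrees with $\Phi(x,\cdot)$ to first order at $e$.

\begin{lemma}\label{lem:closed}
We have $d\omega_e\in I^2$. If $k=1$ or $k=n-1$, then $d\omega_e=0$.
\end{lemma}

\begin{proof}
The coefficient of $dy_l\wedge dx'$ in $d\omega_e$ is $\partial_{y_l}\Phi-\sum_a\partial_{x'_a}\Phi_{a,l}$, which vanishes by \eqref{eq:EL}. This proves the first claim. If $k=n-1$, then $I^2=0$. If $k=1$, differentiate \eqref{eq:EL} with respect to $v$ and antisymmetrize. This gives Hamel's equations $\Phi_{x_iv_j}=\Phi_{x_jv_i}$, which say that $\omega_e$ is closed.
\end{proof}

\begin{proposition}\label{prop:convex}
Let $k=1$ or $k=n-1$. An extremal density $\Phi$ is Desarguesian if and only if $\Phi(x,\cdot)$ is convex for every $x$.
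\end{proposition}

\begin{proof}
Suppose that each $\Phi(x,\cdot)$ is convex. Then $\Phi\ge\omega_e$, with equality in the direction $e$. If $P$ has direction $e$, Lemma~\ref{lem:closed} and Stokes' theorem give
\[
\int_P\Phi=\int_P\omega_e=\sum_i\int_{P_i}\omega_e\le\sum_i\int_{P_i}\Phi
\]
in the situation of \eqref{eq:min}.

Conversely, if $\Phi$ is Desarguesian, rescaling about $x$ shows that the translation invariant density $\Phi(x,\cdot)$ is Desarguesian on $\R^n$. Two linearly independent $k$-vectors can be written as $a_1=q\wedge v_1$ and $a_2=q\wedge v_2$ with a simple $(k-1)$-vector $q$. Apply \eqref{eq:min} to the boundary of the product of a large $(k-1)$-cube in the direction $q$ and the triangle with sides $v_1,v_2,v_1+v_2$. In the limit of large cubes, we get $\Phi(x,a_1+a_2)\le\Phi(x,a_1)+\Phi(x,a_2)$. Convexity follows by continuity.
\end{proof}

\begin{proposition}\label{prop:open}
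Let $K$ be a convex body and $U\Subset\Int K$. There is $\delta>0$ such that, for every extremal density $\Psi$ on a neighborhood of $K$ with $\|\Psi\|_{C^2(K\times\Gr)}\le\delta$, the density $|a|+\Psi(x,a)$ is nonnegative and Desarguesian on $U$.
\end{proposition}

\begin{proof}
Let $\omega_e$ be the form associated with $\Psi$. Constants $c$ below depend only on $U$, $K$ and $k$. We first find $\eta_e\in I^2$ on $U$ with
\[
d\eta_e=d\omega_e,\qquad|\eta_e|\le c\|\Psi\|_{C^2}.
\]
For $k=1$ we take $\eta_e=0$. Let $k\ge2$.

Fix a smooth function $\chi\ge0$ that is supported in $\Int K$ and positive on $\overline U$, and put
\[
b(y)=\int x'\chi(x',y)\,dx'\Big/\int\chi(x',y)\,dx' .
\]
On the projection of $\overline U$ to $\R^{n-k}$, the map $b$ is smooth and $(b(y),y)\in\Int K$. Its derivative is bounded uniformly in $e$, by compactness. The homotopy
\[
F_\tau(x',y)=((1-\tau)b(y)+\tau x',\,y),\qquad0\le\tau\le1,
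\]
maps $U$ into $K$ and preserves $y$. Its homotopy operator $h$ therefore preserves $I^2$, and
\[
d\omega_e=d(h\,d\omega_e)+F_0^*d\omega_e .
\]
The last term is a closed $(k+1)$-form in the variables $y$ alone, on a convex set. The Poincar\'e lemma gives a primitive $\beta$ in these variables, and $\beta\in I^k\subset I^2$. Then $\eta_e=h\,d\omega_e+\beta$ has the required properties.

For $a\in\Gr$, Taylor's formula and $\eta_e\in I^2$ give
\[
\big|\Psi(x,a)-(\omega_e-\eta_e)(x)(a)\big|\le c\|\Psi\|_{C^2}\,|a-e|^2 .
\]
On the other hand, $|a|-dx'(a)=\frac12|a-e|^2$. So if $\delta\le\min\{1,1/(2c)\}$, the density $|a|+\Psi$ is nonnegative and dominates the closed form $dx'+\omega_e-\eta_e$ on $U$, with equality in the direction $e$. Stokes' theorem yields \eqref{eq:min}, as in the previous proof.
\end{proof}

\subsection{Characterization of Desarguesian areas}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
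Each instance of \eqref{eq:min} involves only finitely many simplices after triangulation, and these lie in some $U\Subset\Omega$. So the inequality passes to limits, and the stated condition is sufficient.

Conversely, let $A$ be Desarguesian. Choose a convex body $K\subset\Omega$ with $U\Subset\Int K$. By Corollary~\ref{cor:smoothing}, there are a smooth Desarguesian density $\Phi$ and an exact area $C$ near $K$ with $|A-\int\Phi-C|\le\epsilon/2$ on simplices in $K$. By Lemma~\ref{lem:EL}, $\Phi$ is extremal.

Let $\delta$ be as in Proposition~\ref{prop:open}, and let $\kappa>0$. Theorem~\ref{thm:B} provides a finite sum $\Sigma$ of Minkowski densities with $\|\Sigma-\Phi\|_{C^2(K\times\Gr)}\le\kappa\delta$. The density
\[
\Sigma+\kappa|a|=\Phi+\kappa\Big(|a|+\frac{\Sigma-\Phi}{\kappa}\Big)
\]
is a finite sum of Minkowski densities. By Proposition~\ref{prop:open}, it is also a sum of two densities that are Desarguesian on $U$. Let $M$ be its area. For small $\kappa$, we have $|M-\int\Phi|\le\epsilon/2$ on all simplices in $U$, which gives the required estimate. If $A\ge0$, we may take $C=0$ and $\Phi\ge0$, and then $M\ge0$.

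Finally, a finite sum of Minkowski densities on $U$ is extremal near some convex body $K$ with $U\Subset\Int K$. Applying Proposition~\ref{prop:open} to a small positive multiple of this sum proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
A finite collection of oriented segments with boundary $y-x$ decomposes into a polygonal path from $x$ to $y$ and closed polygons. Hence projective metrics are the nonnegative Desarguesian areas with $k=1$. The claim now follows from Theorem~\ref{thm:A} and Proposition~\ref{prop:convex}.
\end{proof}

\begin{remark}
Functions $\varphi$ with negative values cannot be avoided, even for nonnegative even areas. Along a $k$-plane, a Minkowski density is a constant multiple of $\ell^{-(k+1)}$. Sums of nonnegative Minkowski densities, and their limits, are therefore convex along every $k$-plane. However, for a chart $p$ with nonconstant $\ell$ and small $\kappa>0$, the density $|a|-\kappa\,p^*|a|$ is nonnegative and Desarguesian by Proposition~\ref{prop:open}, and it does not have this property.
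\end{remark}

\end{document}
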